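\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\R}{{\mathbb R}}

\begin{document}

\title[Scattering data of internal sources]{A short proof that the scattering data of internal sources determine a compact manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lassas, Saksala and Zhou proved that a compact non-trapping manifold with strictly convex boundary and generic metric is determined by the exit directions of the geodesics issuing from its interior points. We give a short proof of this theorem, based on the first variation formula, the implicit function theorem and the Baire category theorem. The proof needs no genericity assumption.
\end{abstract}

\maketitle
\tableofcontents

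\section{Introduction, setting of the problem and main result}

Imagine a body filled with small sources of light, each with its own colour. For every colour, an observer on the surface notes where the rays come out and in which directions. The observer has no clock and does not know where the sources are. The inverse problem is to find the geometry of the body from these notes.

Let $(N,g)$ be a closed smooth Riemannian manifold of dimension $n\geq 2$, and let $M\subset N$ be an open set with smooth boundary and outer unit normal $\nu$. We write $\gamma_\xi$ for the geodesic with initial velocity $\xi$, and $\pi$ for the projection of a tangent vector to its base point. The boundary is \emph{strictly convex} if $\langle\nabla_X\nu,X\rangle>0$ for all non-zero $X\in T\p M$. The manifold $\overline M$ is \emph{non-trapping} if the exit time
$$
\tau(\xi)=\inf\{t>0;\ \gamma_\xi(t)\notin\overline M\}
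$$
is finite for all unit vectors $\xi$ based in $\overline M$. We assume both properties.

Let $SM$ be the unit tangent bundle of the \emph{open} set $M$. For $\xi\in SM$ and $p\in M$ put
$$
E(\xi)=\dot\gamma_\xi(\tau(\xi))^T\in T\p M,\qquad R(p)=E(S_pM),
$$
where $T$ denotes the component tangent to $\p M$. The set $R(p)$ is the \emph{scattering set} of $p$, denoted by $R_{\p M}(p)$ in \cite{LSZ}. The boundary $\p M$ and the unindexed collection $\{R(p);\ p\in M\}$ form the \emph{scattering data of internal sources}. When there are two manifolds, their objects carry the indices $1$ and $2$.

\begin{Theorem}\label{th:main}
For $i=1,2$, let $(N_i,g_i)$ be a closed smooth Riemannian $n$-manifold, $n\geq2$, and let $M_i\subset N_i$ be an open set with smooth strictly convex boundary such that $\overline M_i$ is non-trapping. Suppose that a diffeomorphism $\phi:\p M_1\to\p M_2$ satisfies
\begin{equation}\label{eq:data}
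\{D\phi(R_1(p));\ p\in M_1\}=\{R_2(q);\ q\in M_2\}.
\end{equation}
Then $\phi$ extends to a smooth Riemannian isometry $\Psi:(\overline M_1,g_1)\to(\overline M_2,g_2)$.
\end{Theorem}

This contains the main theorem of Lassas, Saksala and Zhou \cite[Theorem 1.1]{LSZ}. They assume in addition that no two points of $N_i$ are joined by more than $2n+2$ geodesics of equal length, a property which is generic by \cite{KPP}. We do not use this assumption. Our argument is a uniqueness proof, and we do not revisit the reconstruction procedure that accompanies the theorem in \cite{LSZ}.

\subsection{Outline of the paper}
In Section \ref{sec:lens} we show that the data determine the lengths of the geodesics between boundary points. This gives a diffeomorphism $H:SM_1\to SM_2$ that matches vectors with the same exit direction and exit time. The task is to show that $H$ maps fibres into fibres. Since this is a closed condition, it is enough to check it over a dense set of points.

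In Section \ref{sec:local} we find a dense set of points near which sources with equal scattering sets are matched by a smooth immersion. In Section \ref{sec:metric} we treat such a point $p$. By the first variation formula, the exit times from $p$ and from its partner differ by a constant. Two opposite rays from $p$ form a geodesic of known length, so the constant is zero. It follows that $H$ is the differential of an isometry.

\subsection{Previous literature}

\subsubsection{Scattering data of internal sources}
The only earlier proof that we know of is the one in \cite{LSZ}. It uses genericity to show that $p\mapsto R(p)$ is injective, and then recovers the topology. It detects self-intersections and conjugate points from the data in order to build interior and boundary charts. Finally it identifies the metric by means of the boundary jet determination of \cite{LSU} and the theorem of Topalov and Matveev \cite{TM} on geodesically equivalent metrics, as in \cite{LS}. None of these steps or results is needed below.

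We do retain two ideas from \cite{LSZ}. The boundary metric and the scattering relation can be read from the scattering sets, and two geodesics suffice to locate a point. The Baire theorem also appears in \cite{LSZ}, where it serves to prove injectivity.

\subsubsection{Scattering and lens rigidity}
That the scattering relation determines lengths locally up to a constant, by the first variation formula, goes back to Michel \cite{Mi}; see also \cite{CW}. The conjugacy $H$ of two manifolds with equal lens data is a standard tool \cite{Cr}. Showing that it preserves concurrency of geodesics is the strategy of Otal \cite{Ot} for negatively curved discs.

\subsubsection{Interior sources with travel times}
Compact manifolds are also determined by distance difference functions \cite{LS,Iv}, by broken geodesics when $n\geq 3$ \cite{KLU}, and by the times at which geodesics cross \cite{Me}. Ivanov \cite{Iv} avoids geodesic equivalence by using comparison geometry. For simple manifolds, Ilmavirta, Liu and Saksala \cite{ILS} give short proofs of several such results, and they too exploit both ends of a geodesic. All of these data contain information on travel times, which is not given in our problem.

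\section{Strictly convex manifolds and the recovery of the lens data}\label{sec:lens}

\subsection{Analysis of the chords}
Let $\rho$ be the signed distance to $\p M$, positive outside $\overline M$. If a unit speed geodesic $\gamma$ is tangent to $\p M$ at $t=0$, then $(\rho\circ\gamma)''(0)=\langle\nabla_{\dot\gamma}\nu,\dot\gamma\rangle>0$. Thus
\begin{equation}\label{eq:convex}
\gamma(t)\notin\overline M\quad\text{for all small } t\neq0.
\end{equation}
Consequently a geodesic starting in $M$ is transversal to $\p M$ when it first reaches it, and this happens at time $\tau$. In particular $E$ takes its values in
$$
B=\{v\in T\p M;\ |v|<1\}.
$$

For $v\in B$ let $\hat v=v+\sqrt{1-|v|^2}\,\nu$ and $\ell(v)=\tau(-\hat v)>0$. We call
$$
c_v:(-\ell(v),0)\to M,\qquad c_v(t)=\gamma_{\hat v}(t),
$$
the \emph{chord} with exit direction $v$. It may intersect itself. We have $E(\xi)=v$ exactly when $\xi$ is a velocity vector of $c_v$, and hence
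\begin{equation}\label{eq:incidence}
v\in R(p)\quad\text{if and only if}\quad c_v\text{ passes through }p.
\end{equation}
Let $\sigma(v)\in B$ be the exit direction of the reversed chord, so that $c_{\sigma(v)}(t)=c_v(-\ell(v)-t)$. The involution $\sigma$ is the \emph{scattering relation}. It has no fixed points, since a chord equal to its reverse would have zero velocity at its midpoint. For $\xi\in SM$ we therefore have
\begin{equation}\label{eq:reverse}
E(-\xi)=\sigma(E(\xi))\neq E(\xi),\qquad \tau(\xi)+\tau(-\xi)=\ell(E(\xi)).
\end{equation}
Finally, let $\lambda$ be the one-form on $B$ given by $\lambda_v(w)=\langle v,D\pi(w)\rangle$. It depends only on the metric of $\p M$.

The next lemma collects some standard facts.

\begin{Lemma}\label{Le:basic}
\begin{enumerate}
\item[(i)] The maps $\tau,E,\ell,\sigma$ are smooth on their domains $SM$ and $B$, and $(E,\tau)$ is a diffeomorphism of $SM$ onto $\{(v,t);\ v\in B,\ 0<t<\ell(v)\}$.
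\item[(ii)] If $v\in B$ tends to a unit vector of $T\p M$, then $\ell(v)\to0$.
\item[(iii)] We have $d\tau=E^*\lambda$ on each sphere $S_pM$, and $d\ell=\lambda+\sigma^*\lambda$ on $B$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Smoothness follows from transversality and the implicit function theorem. The inverse of $(E,\tau)$ is the smooth map $(v,t)\mapsto\dot c_v(-t)$.

(ii) Let $v_0\in T\p M$ be a unit vector and let $\epsilon>0$ be small. By \eqref{eq:convex} we have $\gamma_{v_0}(-\epsilon)\notin\overline M$. Then $\gamma_{\hat v}(-\epsilon)\notin\overline M$ for all $v\in B$ near $v_0$, and so $\ell(v)<\epsilon$.

(iii) Consider a smooth family of geodesic segments from $x(s)$ to $y(s)$, with unit velocities $\xi(s)$ at $x(s)$ and $\eta(s)$ at $y(s)$. By the first variation formula, the derivative of the length is $\langle\eta,\dot y\rangle-\langle\xi,\dot x\rangle$. For segments from a fixed point $p$ to $\p M$ this is the first identity. For chords $c_v$ we have $\eta^T=v$ and $\xi^T=-\sigma(v)$, which gives the second.
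\end{proof}

\begin{Lemma}\label{Le:tangent}
Let $\beta:(-\epsilon,\epsilon)\to M$ be a smooth curve with $\dot\beta(0)\neq0$, whose image lies in the image of $c_v$. Then exactly one of the two unit vectors $\xi$ parallel to $\dot\beta(0)$ satisfies $E(\xi)=v$.
\end{Lemma}

\begin{proof}
Write $\beta(1/k)=c_v(s_k)$ and pass to a subsequence with $s_k\to s$. The endpoints of the chord are on $\p M$ and $\beta(0)\in M$, so $-\ell(v)<s<0$ and $c_v(s)=\beta(0)$. In a chart, the secant lines through $\beta(0)$ and $\beta(1/k)$ converge both to the line spanned by $\dot\beta(0)$ and to the line spanned by $\dot c_v(s)$. Thus we can take $\xi=\dot c_v(s)$. By \eqref{eq:reverse}, $E(-\xi)\neq v$.
\end{proof}

\subsection{The recovery of the lens data}
From now on we assume the hypotheses of Theorem \ref{th:main}, and we identify $\p M_1$ with $\p M_2$ by $\phi$. The two collections of scattering sets are then equal.

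\begin{Lemma}\label{Le:lens}
The data determine the boundary metric, the scattering relation and the lengths of the chords. That is, $B_1=B_2$, $\lambda_1=\lambda_2$, $\sigma_1=\sigma_2$ and $\ell_1=\ell_2$.
\end{Lemma}

\begin{proof}
By \eqref{eq:incidence}, $B_i$ is the union of all the scattering sets. Hence $B_1=B_2$, so the two metrics agree on $T\p M_1$ and $\lambda_1=\lambda_2$.

By \eqref{eq:incidence} and Lemma \ref{Le:tangent}, we have $v\in\{w,\sigma_i(w)\}$ if and only if every scattering set that contains $w$ also contains $v$. This condition does not depend on $i$. As $\sigma_i(w)\neq w$, we get $\sigma_1=\sigma_2$.

Now Lemma \ref{Le:basic}(iii) gives $d\ell_1=d\ell_2$. Therefore $\ell_1-\ell_2$ is constant on each ball $B_1\cap T_z\p M_1$, and the constant is zero by Lemma \ref{Le:basic}(ii).
\end{proof}

We drop the indices from $B,\lambda,\sigma$ and $\ell$. By Lemmas \ref{Le:basic}(i) and \ref{Le:lens} there is a diffeomorphism
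\begin{equation}\label{eq:H}
H=(E_2,\tau_2)^{-1}\circ(E_1,\tau_1):SM_1\to SM_2,\qquad H(\dot c^1_v(t))=\dot c^2_v(t).
\end{equation}

\section{The local matching of the sources}\label{sec:local}

Consider the relation
$$
C=\{(x,y)\in M_1\times M_2;\ R_1(x)=R_2(y)\}.
$$
By \eqref{eq:data} it projects onto both factors. Since $E_i$ is continuous and $SM_i$ is a bundle with compact fibres, the compact set $R_i(x)$ depends continuously on $x\in M_i$ in the Hausdorff distance. Thus $C$ is closed in $M_1\times M_2$. We do not need to know that it is the graph of a map.

\begin{Lemma}\label{Le:graphs}
There are countably many smooth maps $\psi_j:U_j\to M_2$, defined on open sets $U_j\subset M_1$, whose graphs cover $C$.
\end{Lemma}

\begin{proof}
By second countability, it suffices to cover the pairs $(x,y)\in C$ with $x$ in some neighbourhood $U$ of a given point $p\in M_1$.

The times at which a chord passes through $p$ are isolated, so $E_1$ has countable fibres on the uncountable set $S_pM_1$. Thus $R_1(p)$ is infinite. We can therefore choose smooth unit vector fields $X,Y$ on a neighbourhood $U$ of $p$ such that the maps $a=E_1\circ X$ and $b=E_1\circ Y$ satisfy
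\begin{equation}\label{eq:ab}
b(x)\notin\{a(x),\sigma(a(x))\}
\end{equation}
at $x=p$, and hence on all of $U$ after shrinking it.

If $(x,y)\in C$ and $x\in U$, then $a(x),b(x)\in R_2(y)$. By \eqref{eq:incidence}, $y$ is the common value of the two sides of
\begin{equation}\label{eq:cross}
c^2_{a(x)}(s)=c^2_{b(x)}(t)
\end{equation}
for some $s$ and $t$.

Fix any solution $(x_0,s_0,t_0)$ of \eqref{eq:cross}. The velocities of the two chords there are linearly independent, since otherwise applying $E_2$ to them would contradict \eqref{eq:ab}. In a chart of $M_2$, \eqref{eq:cross} is thus a system of $n$ equations whose Jacobian with respect to $(s,t)$ has rank two. Apply the implicit function theorem to two of the equations whose Jacobian is invertible. It gives smooth functions $s(x)$ and $t(x)$, defined near $x_0$, such that every solution of \eqref{eq:cross} in some neighbourhood of $(x_0,s_0,t_0)$ has the form $(x,s(x),t(x))$.

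Countably many of these neighbourhoods cover the solution set of \eqref{eq:cross}. The corresponding maps $\psi(x)=c^2_{a(x)}(s(x))$ are the required ones.
\end{proof}

\begin{Proposition}\label{Pr:local}
There is a dense set $G\subset M_1$ with the following property. Every $p\in G$ has a neighbourhood $U$ and a smooth immersion $\psi:U\to M_2$ such that $R_2(\psi(x))=R_1(x)$ for all $x\in U$.
\end{Proposition}

\begin{proof}
Take the maps $\psi_j$ of Lemma \ref{Le:graphs}. The same lemma with the manifolds interchanged gives countably many smooth maps $\chi_k:V_k\to M_1$, with $V_k\subset M_2$ open, such that each $(x,y)\in C$ satisfies $x=\chi_k(y)$ for some $k$. Since $C$ projects onto $M_1$, the sets
$$
A_{jk}=\{x\in\psi_j^{-1}(V_k);\ (x,\psi_j(x))\in C,\ \chi_k(\psi_j(x))=x\}
$$
cover $M_1$. Each $A_{jk}$ is relatively closed in the open set $\psi_j^{-1}(V_k)$, so $A_{jk}\setminus\operatorname{int}A_{jk}$ is nowhere dense. By the Baire category theorem, $G=\bigcup_{j,k}\operatorname{int}A_{jk}$ is dense. On $\operatorname{int}A_{jk}$ we have $\chi_k\circ\psi_j=\mathrm{id}$, so $\psi_j$ is an immersion there.
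\end{proof}

\section{The construction of the isometry}\label{sec:metric}

\begin{Proposition}\label{Pr:fibres}
The map $H$ takes each fibre of $SM_1$ into a fibre of $SM_2$.
\end{Proposition}

\begin{proof}
Since $H$ is continuous and $G$ is dense, it suffices to consider the fibre over a point $p\in G$. Take $\psi$ from Proposition \ref{Pr:local} and define the smooth odd map
$$
F:S_pM_1\to S_{\psi(p)}M_2,\qquad F(\xi)=\frac{D\psi(\xi)}{|D\psi(\xi)|}.
$$

Let $\xi\in S_pM_1$ and $v=E_1(\xi)$. For small $|t|$ we have $v\in R_1(\gamma_\xi(t))=R_2(\psi(\gamma_\xi(t)))$. By \eqref{eq:incidence}, the curve $\psi\circ\gamma_\xi$ then lies in the image of $c^2_v$. Lemma \ref{Le:tangent} shows that exactly one of the equations
$$
E_2(F(\xi))=E_1(\xi),\qquad E_2(-F(\xi))=E_1(\xi)
$$
holds. Each of them defines a closed subset of the sphere $S_pM_1$, which is connected because $n\geq2$. Replacing $F$ by $-F$ if necessary, we obtain
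\begin{equation}\label{eq:EF}
E_2\circ F=E_1\quad\text{on } S_pM_1.
\end{equation}

By Lemma \ref{Le:basic}(iii) and \eqref{eq:EF}, on this sphere
$$
d(\tau_2\circ F)=F^*E_2^*\lambda=E_1^*\lambda=d\tau_1.
$$
Hence $\tau_2\circ F-\tau_1$ is a constant $\kappa$. We add its values at $\xi$ and $-\xi$. As $F$ is odd, \eqref{eq:reverse} and \eqref{eq:EF} give
$$
2\kappa=\ell(E_2(F(\xi)))-\ell(E_1(\xi))=0.
$$
Thus $(E_2,\tau_2)\circ F=(E_1,\tau_1)$, which means that $H=F$ on $S_pM_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Proposition \ref{Pr:fibres} there is a map $\Psi:M_1\to M_2$ with $\pi\circ H=\Psi\circ\pi$. It is smooth because $SM_1$ has smooth local sections. Interchanging the manifolds replaces $H$ by $H^{-1}$ and produces a smooth inverse of $\Psi$. By \eqref{eq:H},
\begin{equation}\label{eq:Psi}
\Psi(c^1_v(t))=c^2_v(t),\qquad v\in B,\quad -\ell(v)<t<0.
\end{equation}
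Every vector of $SM_1$ is a velocity of some chord. Differentiating \eqref{eq:Psi} in $t$ therefore shows that $D\Psi$ takes unit vectors to unit vectors, so $\Psi^*g_2=g_1$ on $M_1$.

Finally, let $v$ be the zero vector at $z\in\p M_1$. Restoring $\phi$ to the notation, \eqref{eq:Psi} reads
$$
\Psi(\exp_z(t\nu_1))=\exp_{\phi(z)}(t\nu_2)
$$
for small $t<0$. In boundary normal coordinates $\Psi$ is thus the map $(z,t)\mapsto(\phi(z),t)$. It extends by $\phi$ to a diffeomorphism $\overline M_1\to\overline M_2$, and $\Psi^*g_2=g_1$ holds up to the boundary by continuity.
\end{proof}

\end{document}
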